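\documentclass[11pt,oneside]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{teo}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Iso}{\operatorname{Iso}}
\newcommand{\vt}{v_{\mathrm{tet}}}

\title{Frigerio's graph complements from a lattice of hemispheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short direct proof that Frigerio's graphs $\Gamma_g\subset S^3$,
$g\geqslant2$, have hyperbolic exteriors $M_g$ with geodesic boundary and
Heegaard genus $g+1$. Cutting $M_g$ along $g+1$ hexagons leaves a thickened
torus, whose metric is read off from a lattice of equal hemispheres. We show
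that $\vol(M_g)/g$ tends to $5\vt=5.0747\ldots$, correcting the decimal value
originally stated. The same lattice gives the canonical decomposition, the
isometry group and the hyperbolic Dehn fillings of $M_g$.
\end{abstract}

\section{Preliminaries and statements}

This paper gives new proofs of the results of Frigerio~\cite{Fri} on an
infinite family of graphs in $S^3$. The main one is Theorem~\ref{main:teo}.
Its proof is contained in Section~\ref{hyp:sec} and uses only regular
neighbourhoods and elementary geometry in the upper half-space. The other
results follow quickly from the construction.

\paragraph{The graphs and their hyperbolicity}
Let $g\geqslant2$ and put $n=g+1$. Regard $S^3$ as the suspension of a sphere
$S^2$, and let $\Gamma^1_g$ be the suspension of $n$ points of $S^2$. This is
an unknotted graph with two vertices and $n$ edges. Let $\Gamma^0_g$ be the
knot near $S^2$ whose diagram is alternating and consists of a circle with
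$n$ small outward curls, one around each of the $n$ points. Put
$\Gamma_g=\Gamma^0_g\sqcup\Gamma^1_g$. Frigerio defines $\Gamma_g$ by a
figure, and we take this description in words from~\cite[Section~2]{bongles}
(see also Remark~\ref{same:rem}). It leaves open the choice between two
mirror images, on which no statement below depends.

Let $M_g$ be the exterior of $\Gamma_g$. Its boundary consists of a torus
$\partial_0M_g$ and a surface $\partial_1M_g$ of genus $g$. A compact
$3$-manifold is called \emph{hyperbolic} if the complement of its boundary
tori has a complete hyperbolic metric of finite volume with geodesic
boundary, and a graph is hyperbolic if its exterior is. The metric is then
unique by Mostow--Prasad rigidity. A \emph{Heegaard splitting} of
$(M_g,\partial_0M_g,\partial_1M_g)$ divides $M_g$ along a surface into two
pieces $C_0,C_1$, where $C_i$ is a collar of $\partial_iM_g$ with $1$-handles
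attached on its inner side. The \emph{Heegaard genus} is the least genus of
such a surface. We write $\vt=1.0149416\ldots$ for the volume of the regular
ideal tetrahedron.

\begin{teo}\label{main:teo}
For every $g\geqslant2$ the graph $\Gamma_g$ is hyperbolic, and
$(M_g,\partial_0M_g,\partial_1M_g)$ has Heegaard genus $g+1$. The volumes
satisfy
\[
\lim_{g\to\infty}\frac{\vol(M_g)}{g}=5\vt=5.074708\ldots
\]
\end{teo}

\begin{rem}
In the arXiv version of~\cite[Theorem~1.1]{Fri} the limit is printed as
$5.419960359\ldots$, which is incorrect. The proof there rightly identifies
the limit as twice the volume of a degenerate tetrahedron, and only the
numerical evaluation is wrong. Adams et al.~\cite[Section~3]{bongles} found
that volume to be $5\vt/2$, by the dissection we use below. Their bound
$\vol(M_g)<5(g+1)\vt$ already excludes the printed value.
\end{rem}

\begin{rem}
The case $g=2$ goes back to Adams and Reid~\cite{AR}. Frigerio triangulates
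$M_g$ by applying an algorithm of Petronio to a diagram of an auxiliary
graph. He then invokes the existence and gluing theorems for truncated
tetrahedra of~\cite{FP}, checks a trigonometric consistency equation, and
appeals to continuity of volume for degenerate tetrahedra. Hyperbolicity is
proved again in~\cite{bongles} from the criterion of Adams and
Chen~\cite{AC}, which rests on an analysis of essential surfaces and on
Thurston's hyperbolization theorem. We need none of these tools.

Our tetrahedra and their angles are Frigerio's, and in pairs they form the
bipyramids of~\cite{bongles}. Describing such tetrahedra by orthogonal
circles is standard; see for instance~\cite{Spr}. In his study of the cusp,
Frigerio deduces from the consistency equation that the three truncating
hemispheres of a tetrahedron have equal radii. We start from equal
hemispheres, so that the faces match by symmetry. The other simplification is
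to straighten the knot, after which the gluing pattern is just a cyclic order
around an axis.
\end{rem}

\paragraph{Canonical decomposition and symmetries}
The construction divides $M_g$ into $2g+2$ congruent truncated tetrahedra.
We call this decomposition $\mathcal T_g$. The next two results
of~\cite{Fri} are proved in Section~\ref{can:sec}.

\begin{prop}\label{can:prop}
$\mathcal T_g$ is Kojima's canonical decomposition of $M_g$.
\end{prop}

\begin{teo}\label{iso:teo}
The isometry group $\Iso(M_g)$ is dihedral of order $2g+2$. Every
self-homeomorphism of $M_g$ preserves orientation and extends to
$(S^3,\Gamma_g)$. In particular $M_g$ and $\Gamma_g$ are chiral.
\end{teo}

\paragraph{Dehn fillings}
Write $M_g(s)$ for the filling of $\partial_0M_g$ along a slope $s$. In a
Heegaard splitting of $M_g(s)$ the piece $C_0$ is a handlebody.
Section~\ref{Dehn:sec} proves the last theorem of~\cite{Fri}.

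\begin{teo}\label{Dehn:teo}
If $s$ is not the meridian of $\Gamma^0_g$, then $M_g(s)$ is hyperbolic and
its Heegaard genus is $g+1$.
\end{teo}

Since $\Gamma_g^0$ is unknotted, this gives hyperbolic graphs in
$S^2\times S^1$ and in lens spaces.

\section{Hexagons and hyperbolicity}\label{hyp:sec}

In this section we prove Theorem~\ref{main:teo}. We write $M=M_g$,
$K=\Gamma^0_g$ and $\alpha=\pi/(2n)$. The index $k$ is taken modulo $n$.

\paragraph{Straightening the knot}
Let $A$ be the axis of the $n$-fold rotational symmetry of $\Gamma_g$. It is
a circle through both vertices, and the binding of an open book whose pages
are discs. Each curl of $K$ is a turn of a small helix around an edge. Shear
each edge, together with its helix, so that it leans far over in the
direction in which $K$ travels. Then $K$ crosses every page once, and each
edge crosses once every page of its own sector. Now move $K$ to the centre
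of every page. Up to isotopy, an edge is determined by the total angle
through which it turns about $K$. This angle is $\pm3\pi$, because the
diagram shows that closing the edge with the two arcs of $A$ gives loops that
link $K$ once and twice. By symmetry the sign is the same for all edges.

Thus, up to mirror image, we can take
$S^3=(\C^2\setminus\{0\})/\R_{>0}$ with coordinates $(z,w)$, $K=\{z=0\}$,
$A=\{w=0\}$, and the $k$-th edge to be
\begin{equation}\label{edge:eq}
t\longmapsto\bigl(e^{\pi it},\ \sin(\pi t/3)\,e^{i\alpha(t+4k)}\bigr),
\qquad 0\leqslant t\leqslant3 .
\end{equation}

\paragraph{Cutting along hexagons}
Pushing the $k$-th edge radially onto $A$ sweeps out a \emph{fin}
\[
\Phi_k=\bigl\{\bigl(e^{\pi it},\,re^{i\alpha(t+4k)}\bigr):
0\leqslant t\leqslant3,\ 0\leqslant r\leqslant\sin(\pi t/3)\bigr\}.
\]
Away from $A$, the value of $\arg w$ determines $k$ and $t$. So the fins meet
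each other and themselves only along $A$.

The set $A\cap M$ consists of two arcs, $a_1$ where $\operatorname{Im}z>0$
and $a_2$ where $\operatorname{Im}z<0$. The base $r=0$ of a fin runs one and
a half times around $A$. Hence $H_k=\Phi_k\cap M$ is a hexagon in which three
sides on $\partial_1M$ alternate with three sides along $a_1,a_2,a_1$. We call
the latter $H_k(1),H_k(2),H_k(3)$, ordering and orienting them by increasing
$t$.

Let $M'$ be $M$ cut along the hexagons. Its boundary contains two copies of
$H_k$: a copy $H_k^+$ on the side of increasing $\arg w$, and a copy $H_k^-$
on the other side. Gluing each $H_k^+$ to $H_k^-$ gives back $M$.

\begin{lemma}\label{cut:lem}
$M'$ is a product $T\times[0,1]$, where $T$ is a torus and
$T\times\{1\}=\partial_0M$. The $2n$ hexagons lie in $T\times\{0\}$, where
they are joined along oriented sides as follows:
\begin{equation}\label{pattern:eq}
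H_k^+(1)=H_k^-(3),\qquad H_k^+(3)=H_{k+1}^-(1),\qquad H_k^+(2)=H_{k+1}^-(2).
\end{equation}
\end{lemma}

\begin{proof}
$M'$ is the complement of a regular neighbourhood of
$K\cup\bigcup_k\Phi_k$. Each fin collapses from its free edge onto $A$. So
this neighbourhood is also a regular neighbourhood of the Hopf link
$K\cup A$, whose exterior is $T\times[0,1]$.

At the point of $a_1$ with $z=e^{\pi it}$, $0<t<1$, the hexagon $H_k$ leaves
its first side in the direction $\arg w=\alpha(t+4k)$, and its third side in
the direction $\alpha(t+4k+2)$. The cyclic order of the sheets around $a_1$
is therefore $H_0(1),H_0(3),H_1(1),H_1(3),\ldots$ Around $a_2$ it is
$H_0(2),H_1(2),\ldots$ Cutting joins the $+$ copy of each sheet to the $-$
copy of the next, which is~\eqref{pattern:eq}.
\end{proof}

\paragraph{One block}
Put
\[
\kappa=2\cos^2\alpha\in[3/2,2),\qquad \rho=\sqrt{\kappa^2-1},\qquad
\gamma=\arccos\frac1{2\cos\alpha},\qquad\delta=\pi-2\gamma .
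\]
Let $\tau\subset\C$ be an isosceles triangle with angles
$\gamma,\gamma,\delta$, circumradius $\kappa$ and circumcentre $o$. The
distances from $o$ to the legs and to the base are
\[
\kappa\cos\gamma=\cos\alpha,\qquad
\kappa\cos\delta=\kappa-1=\cos2\alpha .
\]
Note that $\pi/3<\delta<\pi/2$, so $\tau$ is acute.

In the upper half-space $\C\times(0,\infty)$, let $F$ be the hemisphere of
radius $1$ about $o$. For each vertex $\lambda$ of $\tau$, let $S_\lambda$ be
the hemisphere of radius $\rho$ about $\lambda$. The \emph{block} $\Delta$ is
the part of $\tau\times(0,\infty)$ on or above these four hemispheres. Its
boundary consists of three vertical \emph{walls} and a \emph{floor}.

\begin{lemma}\label{block:lem}
The floor of $\Delta$ is compact, and consists of a hexagon on $F$ and a
triangle on each $S_\lambda$. The hexagon makes angle $\alpha$ with the walls
over the legs and $2\alpha$ with the wall over the base. Each triangle is
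orthogonal to the hexagon and to the two walls it meets.
\end{lemma}

\begin{proof}
The squared height of the floor over $\zeta\in\tau$ is the maximum
$f(\zeta)$ of $f_o=1-|\zeta-o|^2$ and the three functions
$f_\lambda=\rho^2-|\zeta-\lambda|^2$. Let $m$ be the midpoint of a side
ending at $\lambda$, and put $a=|m-\lambda|$ and $d=|m-o|$. Then $d<1$ and
$a^2+d^2=\kappa^2=1+\rho^2$, so $a>\rho$. Hence the affine function
$f_\lambda-f_o$ is negative at $m$, while it is positive at $\lambda$. So the
$S_\lambda$ are highest over three disjoint corners of $\tau$, and $F$ is
highest over the remaining hexagon.

The six right triangles $om\lambda$ cover $\tau$. On one of them, take
Cartesian coordinates with $m=(0,0)$, $\lambda=(a,0)$ and $o=(0,d)$. Then
\begin{equation}\label{height:eq}
f\geqslant\tfrac12(f_o+f_\lambda)=x(a-x)+y(d-y).
\end{equation}
The right side is positive except at $o,m,\lambda$, where $f$ is
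$1,1-d^2,\rho^2$. So $f>0$ on $\tau$ and the floor is compact.

Finally, $F$ makes angle $\arccos d$ with a wall at distance $d$ from $o$.
The hemisphere $S_\lambda$ is orthogonal to the walls through its centre, and
to $F$ because $\kappa^2=1+\rho^2$.
\end{proof}

\paragraph{Gluing the blocks}
Choose $u,v\in\C$ so that the triangle $\tau^+$ with vertices $u,0,u+v$ is a
copy of $\tau$ with apex $u$. Then the triangle $\tau^-$ with vertices
$v,0,u+v$ is a copy with apex $v$. The translates of $\tau^\pm$ by
$\Lambda=\Z u+\Z v$ tile $\C$. Place a block over every tile. Adjacent tiles
meet leg to leg or base to base, so their circumcentres are mirror images in
the common side, and their blocks have the same wall there. Let
$\widetilde W$ be the union of the blocks, and put
\[
W=\widetilde W/\Lambda_0,\qquad\Lambda_0=\Z u+\Z nv .
\]
Then $W\cong T\times[0,1)$. Its floor consists of $2n$ hexagons and $n$
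discs, the discs lying on the hemispheres $S_\lambda$, $\lambda\in\Lambda$.

Give the name $H_k^+$ to the hexagon over $\tau^++kv$, and $H_{k+1}^-$ to the
one over $\tau^-+kv$. Number and orient the sides of $\tau^+$ and $\tau^-$
along the paths
\[
u\to0\to u+v\to u\qquad\text{and}\qquad v\to0\to u+v\to v .
\]
Side $1$ of $\tau^+$ is side $3$ of $\tau^--v$, side $3$ of $\tau^+$ is side
$1$ of $\tau^-+u$, and side $2$ is common to $\tau^+$ and $\tau^-$. Modulo
$u$, these are exactly the relations~\eqref{pattern:eq}. Glue $H_k^+$ to
$H_k^-$ by the isometry that respects the numbered sides.

The result is $M\setminus\partial_0M$. Indeed, the hexagons in $W$ and in
$M'$ form the same labelled surface, a torus with $n$ holes. Its complement
in the torus $T\times\{0\}\subset M'$ must therefore consist of discs. So an
identification of the two surfaces, chosen to respect the gluings, extends
over the discs and then over the product.

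We check the metric. The $2n$ edges of $W$ over the legs have angle
$2\alpha$ and are identified to $a_1$. The $n$ edges over the bases have
angle $4\alpha$ and are identified to $a_2$. In both cases the total angle is
$4n\alpha=2\pi$. The edges are compact and the gluings preserve their
orientations, so there is no holonomy around them. The discs are orthogonal
to the hexagons, so they close up to a totally geodesic boundary. Outside a
compact set, the manifold is a horoball modulo the lattice $\Lambda_0$, so it
is complete and has finite volume. Thus $\Gamma_g$ is hyperbolic.

\paragraph{Volume and Heegaard genus}
We have $\vol(M)=2n\vol(\Delta)$ and
$\vol(\Delta)=\int_\tau dx\,dy/(2f)$. On each of the six right triangles
substitute $x=a\xi$, $y=d\eta$. By~\eqref{height:eq} and the inequality of
arithmetic and geometric means, the integrand satisfies
\[
\frac{ad}{2f}\leqslant\frac1{4\sqrt{\xi(1-\xi)\eta(1-\eta)}} .
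\]
This bound is integrable and independent of $n$. By dominated convergence,
$\vol(\Delta)$ tends to the volume of the block with $\alpha=0$.

For $\alpha=0$ the triangle $\tau$ is equilateral, $F$ is bounded by its
incircle, and the $S_\lambda$ are tangent at the midpoints of the sides.
Joining the midpoints cuts $\tau$ into four equilateral triangles. Over the
middle one the block is a regular ideal tetrahedron. Over a corner
$\lambda mm'$ it is half of the regular ideal tetrahedron with vertices
$\infty,\lambda,m,m'$, since reflection in $S_\lambda$ fixes $m,m'$ and
exchanges $\lambda$ with $\infty$. Hence
$\vol(\Delta)\to\vt+\frac32\vt$, and $\vol(M_g)/g\to5\vt$.

Next, let $C_1$ be a regular neighbourhood of $\partial_1M\cup a_1$. It is a
collar with one $1$-handle, so its inner boundary has genus $g+1$. In the
complementary piece $C_0$, the hexagons form a book with $n$ pages bound
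along $a_2$. A regular neighbourhood of this book is a ball. The rest of
$C_0$ is a copy of $M'=T\times[0,1]$, which meets the ball in $n$ discs, one
for each pair $H_k^+\cup H_{k+1}^-$. So $C_0$ is a collar of $\partial_0M$
with $n-1$ one-handles, and we have a splitting of genus $g+1$.

In a splitting of smaller genus, $C_1$ would be a bare collar. Then $M$
would be a copy of $C_0$ with $g-1\geqslant1$ one-handles, and
$\partial_1M$ would be compressible. A geodesic boundary is incompressible,
so Theorem~\ref{main:teo} is proved.\qed

\begin{rem}\label{same:rem}
The $2n$ blocks form $\mathcal T_g$, which is the triangulation that
Frigerio obtains from his figure. In the notation
of~\cite[Section~2]{Fri}, $H_k$ is the face $v_1v_2p_{2k+1}$, with sides
$1,2,3$ equal to $p_{2k+1}v_2$, $v_2v_1$, $v_1p_{2k+1}$. The blocks over
$H_k^-$ and $H_k^+$ are his $\Delta_{2k}$ and $\Delta_{2k+1}$. The first two
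relations in~\eqref{pattern:eq} are his two face-pairing rules, and the third
joins consecutive tetrahedra of his double cone.
\end{rem}

\section{Canonical decomposition and isometries}\label{can:sec}

Develop the universal cover $\widetilde M$ in the upper half-space so that it
contains $\widetilde W$. We write $h$ for the height. The stabilizer of
$\infty$ in $\pi_1(M)$ is $\Lambda_0$.

\begin{lemma}\label{top:lem}
The horoball $\{h>\rho\}$ projects to an embedded cusp neighbourhood in $M$.
There is $\rho'<\rho$ such that every boundary plane of $\widetilde M$ other
than the $S_\lambda$, $\lambda\in\Lambda$, has radius at most $\rho'$.
\end{lemma}

\begin{proof}
Since $\rho^2\geqslant5/4>1$, the set $\{h\geqslant\rho\}$ lies in
$\widetilde W$ and misses the hexagons. This gives the first claim. The other
boundary planes miss $\widetilde W$, so their radii are less than $\rho$.
They bound disjoint discs in $\C$, so modulo $\Lambda_0$ only finitely many
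have radius greater than $\rho/2$.
\end{proof}

\paragraph{The convex hull}
We recall the definition of the canonical decomposition~\cite{Koj,FP}. In
Minkowski space, represent each boundary plane of $\widetilde M$ by its
outward unit normal $p$. Fix a sufficiently small cusp neighbourhood, and
represent each of its lifts $\{x:-\langle x,p\rangle<1\}$ by the null vector
$p$. The canonical decomposition is the projection of the faces of the convex
hull of all these vectors. For a point $x=(\zeta,h)$, the value of
$-\langle x,p\rangle$ is
\[
\frac{|\zeta-c|^2+h^2-r^2}{2rh},\qquad\frac{h_0}{h},\qquad
\frac{|\zeta-c|^2+h^2}{Dh}
\]
when $p$ represents, respectively, the hemisphere with centre $c$ and radius
$r$, the horoball of height $h_0$ about $\infty$, and the horoball of
diameter $D$ based at $c$.

\begin{proof}[Proof of Proposition~\ref{can:prop}]
Let the cusp neighbourhood have large height $h_0$, and define $h$ by
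$h_0=(1+h^2)/(2\rho)$. Take $x=(o,h)$, where $o$ is the circumcentre of a
tile. On the four vectors belonging to the block over this tile,
$-\langle x,p\rangle$ has the common value $\mu=(1+h^2)/(2\rho h)$.

It is larger on every other vector. For the remaining $S_\lambda$ this holds
because the tiles are acute, so that all other lattice points lie outside the
circumcircle. By Lemma~\ref{top:lem}, the value is at least
$(h^2-\rho'^2)/(2\rho'h)$ on the other planes, and at least $h/\rho$ on the
other horoballs, which have $D\leqslant\rho$. Both bounds exceed $\mu$ when
$h$ is large. So the four vectors span a face of the convex hull, and every
block is a canonical cell. The blocks fill $M$, which concludes the proof.
\end{proof}

\paragraph{The isometry group}
We use the standard consequence of Mostow--Prasad rigidity and Waldhausen's
theorem~\cite{Wal} that every self-homeomorphism of $M$ is isotopic to an
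isometry.

\begin{proof}[Proof of Theorem~\ref{iso:teo}]
Since $M$ has one cusp, any isometry has a lift fixing $\infty$. By
Lemma~\ref{top:lem} the lift permutes the $S_\lambda$, so it acts on $\C$ as
a Euclidean isometry preserving $\Lambda$. Because $\pi/3<\delta<\pi/2$, the
shortest non-zero vectors of $\Lambda$ are $\pm u,\pm v$, and $u,v$ are not
orthogonal. The linear part of the lift permutes these vectors. It also
preserves $\Lambda_0$, which contains $u$ but not $v$. It is therefore
$\pm1$. Hence all isometries preserve orientation, and $\Iso(M)$ embeds in
$(\Lambda\rtimes\{\pm1\})/\Lambda_0$, a dihedral group of order $2n$.

On the other hand, by~\eqref{edge:eq} the maps
\[
(z,w)\mapsto(z,e^{4i\alpha}w),\qquad(z,w)\mapsto(-\bar z,e^{3i\alpha}\bar w)
\]
generate a group of $2n$ symmetries of $(S^3,\Gamma_g)$. This group acts
faithfully on the first homology of $M$: the powers of the first map permute
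the meridians of the edges cyclically, and the other elements reverse the
meridian of $K$. So these symmetries are isotopic to $2n$ distinct
isometries, which must be all of them. Every self-homeomorphism of $M$ is
thus isotopic to one of these symmetries, and extends.
\end{proof}

\section{Dehn filling}\label{Dehn:sec}

As in~\cite{Fri}, we apply the $6$-theorem to the double of $M$. The lattice
gives the length estimate directly.

\paragraph{Lengths of slopes}
We measure slopes on the horospherical torus at height $\rho$.

\begin{lemma}\label{length:lem}
Every slope other than $u$ has length greater than $6$.
\end{lemma}

\begin{proof}
Such a slope is a vector $pu+qnv$ with $q\neq0$. Its distance from the line
$\R u$ shows that its length is at least $L=n|v|\sin\delta/\rho$. We saw in
the proof of Lemma~\ref{block:lem} that $|v|>2\rho$, and
$\sin\delta>\sqrt3/2$. So $L>n\sqrt3>6$ for $n\geqslant4$. For $n=3$ we have
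$\rho^2=5/4$, $|v|^2=4(\kappa^2-\cos^2\alpha)=6$ and $\cos\delta=1/3$, so
$L^2=192/5>36$.
\end{proof}

\paragraph{Hyperbolic fillings}
We quote two results. The first is the $6$-theorem~\cite{Agol,Lac}, in the
form it takes after geometrization: filling every cusp of an orientable
finite-volume hyperbolic $3$-manifold, along slopes longer than $6$ on
disjoint embedded cusp tori, gives a closed hyperbolic manifold. The second
is that a smooth action of a finite group on a closed hyperbolic $3$-manifold
is smoothly conjugate to an isometric action~\cite{DL}.

\begin{proof}[Proof of Theorem~\ref{Dehn:teo}]
Let $s\neq u$. The double of $M(s)$ is a filling of the double of $M$ along
$\partial_1M$. It is hyperbolic by Lemmas~\ref{top:lem}
and~\ref{length:lem} and the $6$-theorem, applied at a height slightly above
$\rho$. We can choose its metric so that the mirror involution is an
isometry. The fixed surface $\partial M(s)$ is then totally geodesic, so
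$M(s)$ is hyperbolic. The meridional filling is the exterior of
$\Gamma^1_g$, a handlebody, which is not hyperbolic. So the meridian is $u$.

Filling turns the piece $C_0$ of Section~\ref{hyp:sec} into a handlebody, and
so gives a splitting of $M(s)$ of genus $g+1$. A splitting of smaller genus
would make $M(s)$ itself a handlebody.
\end{proof}

\end{document}
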